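\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\def\XX{\widehat X}
\def\ZZ{\widehat Z}

\title[Dividends with a correlated interest rate]{Optimal dividends with a correlated interest rate\\ and the limits of barrier strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the optimal dividend problem for a Brownian cash reserve when payments are discounted through a Vasicek or a Cox--Ingersoll--Ross (CIR) short rate that is correlated with the reserve. For every correlation $\rho\in(-1,1)$ the value function is $C^1$, and it is optimal to pay the least amount that keeps the rate below a single continuous function of the reserve. If $\rho\le0$, this is a barrier strategy, and the marginal value of cash is the value of a stopping problem for an obliquely reflected diffusion with creation. For every $\rho>0$ we find Vasicek and CIR models in which no barrier strategy is optimal and the link with optimal stopping breaks down. The correlated case was left open by Bandini, De Angelis, Ferrari and Gozzi.
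\end{abstract}

\maketitle

\section{Introduction}

We consider a firm that pays dividends out of a Brownian cash reserve until the reserve is exhausted. Payments are discounted at a random rate, and the manager maximises their expected present value. Interest rates and corporate earnings react to the same economic news, so we allow the two sources of noise to have any correlation $\rho\in(-1,1)$.

With a constant rate the optimal policy is a barrier: whatever exceeds a fixed level is paid out. The natural guess for a random rate is a barrier that falls as the rate rises. This guess makes two claims. The first is that a higher rate makes the firm more ready to pay. We show that this is always true. The second is that a larger reserve makes the firm more ready to pay, and here the sign of $\rho$ matters.

If $\rho\le0$ the second claim is true as well. If $\rho>0$, then low rates, which make the future of the firm valuable, tend to arrive together with losses. A large reserve carries the firm through those losses, whereas a middling reserve may not. At one and the same rate it can then be optimal to retain a small reserve, to pay out part of a middling one, and to retain a large one.

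\subsection{Mathematical background and overview of main results}
The problem with a constant rate is classical \cite{JS,RS}. Rates driven by a finite Markov chain are treated in \cite{AGRS,JP}, where the variational problem is a system of ODEs. A diffusive rate leads instead to a free boundary problem in the plane. Eisenberg \cite{E} considered a Vasicek rate independent of the reserve, and reached a viscosity characterisation of the value but not an optimal strategy. A related model, with an exponential CIR discount factor, is studied in \cite{EM}.

The closest earlier work is that of Bandini, De Angelis, Ferrari and Gozzi \cite{BDFG}. They discount at a non-decreasing function of a CIR process \emph{independent} of the reserve, and prove that a barrier strategy is optimal. Their method, which goes back to De Angelis and Ekstr\"om \cite{DE}, identifies the marginal value of cash with the value of a stopping problem for a reflected process. For correlated noises they discuss a candidate stopping problem heuristically and leave the solution open.

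We take from De Angelis \cite{D} the idea that makes correlation tractable. In a model with an unobserved drift, he showed that differentiating the value function turns absorption into \emph{oblique} reflection, with a gain that grows exponentially in the local time (`creation'). We carry out this construction for the interest rate. We then integrate the value $U$ of the stopping problem back to a candidate value for the firm, without using any smoothness of $U$.

The candidate is not always correct, so we also analyse the value function $V$ directly. Its regularity comes from a bound on the cost of postponing dividends. The monotonicity of $V_x$ in the rate comes from an exchange argument, which adapts an idea of Quah and Strulovici \cite{QS} on comparative statics in the discount rate.

Our main results are the following.
\begin{itemize}
\item[(i)] For every $\rho\in(-1,1)$, the inaction region is the set below one continuous curve, and an optimal strategy is given by a pathwise formula (Theorem \ref{thm:main}).
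\item[(ii)] If $\rho\le0$, or if the drift of the reserve exceeds an explicit multiple of $\rho$, then $V_x=U$ and a barrier strategy is optimal (Theorem \ref{thm:barrier}).
\item[(iii)] For every $\rho>0$, both conclusions of (ii) fail for some Vasicek models and for some CIR models (Theorem \ref{thm:fail}). So $\rho\le0$ is exactly the condition under which barriers are optimal throughout either class.
\end{itemize}
As far as we know, the Vasicek results are new even for $\rho=0$.

Section \ref{sec:set} formulates the problem and Section \ref{sec:ver} states a verification theorem. The stopping problem is studied in Section \ref{sec:stop}, and the value function and the free boundary in Section \ref{sec:fine}. Section \ref{sec:sol} contains the main theorems. The proofs of the verification theorem and of two integrability estimates are in the appendices.

\section{Setting}\label{sec:set}

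Let $B$ and $W$ be standard Brownian motions with correlation $\rho\in(-1,1)$, and let $(\cF_t)$ be their augmented filtration. We measure cash in units that make its volatility equal to one. Given $\mu>0$ and $x\ge0$, we set
\[
N_t:=\mu t+B_t,\qquad X^0_t:=x+N_t,\qquad \tau_0:=\inf\{t\ge0:X^0_t\le0\}.
\]
The interest rate is also written in the scale in which it has unit volatility. The rate factor $Z$, with values in an interval $I$, and the discount factor $\Lambda$ are given by
\[
dZ_t=\beta(Z_t)dt+dW_t,\quad Z_0=z,\qquad \Lambda_t:=\exp\Big(-\int_0^t\delta(Z_s)ds\Big).
\]
The next assumption is in force throughout.

\begin{assumption}\label{ass}
We have $k>0$ and one of the following holds.
\begin{itemize}
\item[(V)] $I=\R$, $\beta(z)=k(\theta/\eta-z)$ and $\delta(z)=\eta z$, where $\eta>0$ and $\theta>\eta^2/(2k^2)$.
\item[(C)] $I=(0,\infty)$ and $\beta(z)=c_0/z-kz/2$, where $c_0\ge1/2$. Moreover $\delta\in C([0,\infty))\cap C^\infty(I)$, with $\delta(0)\ge0$ and $\delta'>0$ on $I$.
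\end{itemize}
\end{assumption}

\begin{remark}
In case (V), $R=\eta Z$ is a Vasicek rate with mean level $\theta$. It takes negative values, and the condition on $\theta$ says that the long-term yield is positive. In case (C), $R=\eta^2Z^2/4$ is a CIR rate with volatility $\eta\sqrt R$, and $c_0\ge1/2$ is Feller's condition, so that $Z$ never reaches $0$. We then discount at an increasing function of $R$. The choice $\delta(z)=\eta^2z^2/4$ gives $R$ itself.
\end{remark}

In both cases $\beta'\le-\kappa$, with $\kappa:=k$ in (V) and $\kappa:=k/2$ in (C). Hence
\begin{equation}\label{contr}
0\le Z^{z'}_t-Z^z_t\le e^{-\kappa t}(z'-z)\qquad\text{for }z\le z'.
\end{equation}
Let $\cO:=(0,\infty)\times I$ and $\cO_0:=[0,\infty)\times I$, and call $\{0\}\times I$ the \emph{axis}. By a \emph{weight} we mean the function $g\equiv1$ in case (C), and any function $g(z)=e^{q|z|}$ with $q>0$ in case (V). A function $w$ on $\cO_0$ has \emph{moderate growth} if $|w(x,z)|\le C(1+x)g(z)$ for some weight $g$. The next lemma is proved in Appendix \ref{app:int}.

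\begin{lemma}\label{lem:int}
For each $z\in I$ and each weight $g$ there are $C,c>0$ such that
\[
\E\sup_{t\in[n,n+1]}\Lambda_t\,g(Z_t)(1+|N_t|)\le Ce^{-cn},\qquad n\ge0.
\]
In case (C) a supremum over $z$ may be inserted inside the expectation.
\end{lemma}

In case (C) we have $\int_n^{n+1}\Lambda_t\delta(Z_t)dt\le\Lambda_n$. So in both cases the process
\[
\Gamma_t:=\Lambda_t(1+|\delta(Z_t)|)(1+|N_t|)
\]
is integrable on $\Omega\times[0,\infty)$.

We identify a dividend strategy with the reserve that it produces. A \emph{strategy from $x$} is an adapted c\`adl\`ag process $X\ge0$, absorbed at the default time $\gamma:=\inf\{t\ge0:X_t=0\}$, whose cumulative dividend
\[
D_t:=x+N_{t\wedge\gamma}-X_t
\]
is non-negative and non-decreasing. We put $D_{0-}=0$. The problem is to find
\[
V(x,z):=\sup_XJ(x,z;X),\qquad J(x,z;X):=\E\int_{[0,\infty)}\Lambda_t\,dD_t .
\]
Integration by parts and Lemma \ref{lem:int} give
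\begin{equation}\label{run}
J(x,z;X)=x+\E\int_0^\gamma\Lambda_t\big(\mu-\delta(Z_t)X_t\big)dt,
\end{equation}
and the integrand is dominated by a multiple of $(1+x)\Gamma_t$. From \eqref{run}, \eqref{contr} and Lemma \ref{lem:int} we see that $V$ has moderate growth. Clearly $V(0,z)=0$. Since any amount can be paid at once, $V(x,z)-x$ is non-decreasing in $x$.

Given a lower semi-continuous function $b:I\to[0,\infty]$, the \emph{barrier strategy} at $b$ pays
\begin{equation}\label{barrier}
D_t=\sup_{s\le t}\big(X^0_s-b(Z_s)\big)^+\qquad\text{until default}.
\end{equation}
We say that it is optimal if it is optimal from every initial point.

\begin{lemma}
The function $V$ is continuous on $\cO_0$.
\end{lemma}
\begin{proof}
By \eqref{run}, for every strategy $X$ the difference $|J(x,z;X)-J(x,z';X)|$ is at most
\[
\E\int_0^\infty\Big(\mu|\Lambda^z_t-\Lambda^{z'}_t|+|X^0_t|\,\big|\Lambda^z_t\delta(Z^z_t)-\Lambda^{z'}_t\delta(Z^{z'}_t)\big|\Big)dt .
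\]
By \eqref{contr} and Lemma \ref{lem:int}, this tends to zero as $z'\to z$, locally uniformly in $x$.

Now let $X'$ be a strategy from $x+h$, with $0<h\le1$. Let $X$ be $(X'-h)^+$, absorbed at its first zero $\gamma$. Then $X$ is a strategy from $x$, and
\[
J(x+h,z;X')-J(x,z;X)\le h+h\,\E\int_0^\infty\Gamma_t\,dt+C(1+x)\,\E\int_\gamma^{\gamma'}\Gamma_t\,dt .
\]
On $\{\gamma<\infty\}$, the difference $\gamma'-\gamma$ is at most the time that $N$ needs to fall by $h$ after $\gamma$. The law of this time does not depend on $X'$ and converges to the unit mass at zero as $h\to0$. So the right-hand side tends to zero, uniformly in $X'$ and locally uniformly in $x$.
\end{proof}

As $V$ is continuous, the dynamic programming principle holds in its usual form (see \cite[Ch.~VIII]{FS}). For finite stopping times $T$, which may depend on $X$, and for $t\ge0$,
\begin{gather}
V(x,z)=\sup_X\E\Big[\int_{[0,T]}\Lambda_s\,dD_s+\Lambda_TV(X_T,Z_T)\Big],\label{dpp}\\
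\E\Big[\int_{(t,\infty)}\Lambda_s\,dD_s\,\Big|\,\cF_t\Big]\le\Lambda_tV(X_t,Z_t).\label{dpp2}
\end{gather}
An optimal strategy attains the supremum in \eqref{dpp} and gives equality in \eqref{dpp2}.

Finally, we introduce the operator
\[
\cL w:=\tfrac12w_{xx}+\rho\,w_{xz}+\tfrac12w_{zz}+\mu w_x+\beta w_z-\delta w .
\]
It is uniformly elliptic and has smooth coefficients. For continuous $w$ and $\phi$, the inequality $\cL w\le\phi$ on an open set has the same meaning for distributions and in the viscosity sense \cite{I}. It is also equivalent to the local supermartingale property of $\Lambda_t w(X^0_t,Z_t)-\int_0^t\Lambda_s\phi(X^0_s,Z_s)ds$ while the state is in that set. We call $w$ \emph{superharmonic} if $\cL w\le0$, and \emph{harmonic} if $\cL w=0$. Harmonic functions are smooth.

\section{A verification theorem}\label{sec:ver}

Dynamic programming suggests that $\max\{\cL V,1-V_x\}=0$, and that the manager should pay just enough to keep the state in $\{V_x>1\}$. We cannot assume that this set lies below a barrier, so we need a description of such a policy for a general set.

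Let $w$ be a function on $\cO_0$ such that $w_x$ is continuous, and put $\cC_w:=\{(x,z)\in\cO:w_x>1\}$. Let $\mathcal P_t$ be the (random) set of non-decreasing right-continuous functions $d:[0,t]\to[0,\infty)$ for which the path $(X^0_s-d(s),Z_s)_{s\le t}$ stays in a compact subset of $\cC_w$. Define
\begin{equation}\label{Xw}
X^w_t:=\sup\{X^0_t-d(t):d\in\mathcal P_t\},\qquad\sup\varnothing:=0 .
\end{equation}
Thus $X^w_t$ is the most cash that the firm can hold at time $t$ without having left $\cC_w$.

\begin{theorem}\label{thm:ver}
Let $w\ge0$ be continuous on $\cO_0$, with $w(x,z)-x$ non-decreasing in $x$.
\begin{itemize}
\item[(a)] If $w$ is superharmonic in $\cO$, then $V\le w$.
\item[(b)] Suppose that $w$ has moderate growth and vanishes on the axis, that $w_x$ is continuous on $\cO_0$, and that $w$ is harmonic in $\cC_w$. Then $X^w$ is a strategy and $J(x,z;X^w)\ge w(x,z)$.
\item[(c)] If, in addition to the hypotheses of (b), $\cC_w=\{0<x<b(z)\}$ with $b>0$, then $X^w$ is the barrier strategy at $b$.
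\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:ver}.

\section{Stopping a reflected diffusion with creation}\label{sec:stop}

\subsection{Construction of the stopping problem}
We follow the reasoning of \cite[Sec.~4.1]{D}. Suppose that $V$ is smooth and harmonic near the axis. On the axis we have $V=V_z=V_{zz}=0$, so the equation $\cL V=0$ becomes a boundary condition for $u=V_x$:
\begin{equation}\label{bc}
u_x+2\rho\,u_z+2\mu\,u=0\qquad\text{at }x=0 .
\end{equation}
This describes reflection in the direction $(1,2\rho)$, with creation at rate $2\mu$. We therefore set
\begin{gather*}
A_t:=\Big(\sup_{s\le t}(-N_s)-x\Big)^+,\qquad \XX_t:=X^0_t+A_t,\qquad\omega_t:=W_t+2\rho A_t,\\
\ZZ_t=z+\omega_t+\int_0^t\beta(\ZZ_s)ds+L_t .
\end{gather*}

In case (V) we take $L=0$. In case (C) with $\rho<0$ the reflection pushes $\ZZ$ downwards, so Feller's condition no longer rules out a visit to zero. In case (C) we therefore allow $z=0$ and require that $\ZZ\ge0$, and that $L$ be continuous, non-decreasing and carried by $\{\ZZ=0\}$. This equation can be solved for every continuous path $\omega$ (it is a special case of \cite{C}). Indeed, the solutions reflected at level $1/n$ decrease in $n$, and the $n$-th is within $1/n$ of all later ones. One passes to the limit in the integral by monotone convergence.

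Consider two solutions, started at $z,z'$ and driven by $\omega,\omega'$, and suppose that $\omega-\omega'$ has finite variation, with positive variation $h$. While $\ZZ>\ZZ'$ the process $L$ is constant and $\beta(\ZZ)-\beta(\ZZ')\le-\kappa(\ZZ-\ZZ')$. Hence
\begin{equation}\label{comp}
(\ZZ_t-\ZZ'_t)^+\le e^{-\kappa t}(z-z')^++\int_0^te^{-\kappa(t-s)}dh_s .
\end{equation}
In particular the solution is unique, and $(\XX,\ZZ)$ is a strong Markov process. The stopping problem is
\begin{equation}\label{U}
U(x,z):=\sup_\tau\E[M_\tau],\qquad M_t:=\exp\Big(2\mu A_t-\int_0^t\delta(\ZZ_s)ds\Big),
\end{equation}
where $\tau$ ranges over stopping times and $M_\infty:=0$.

\subsection{Well posedness and monotonicity}
The next estimate is also proved in Appendix \ref{app:int}.

\begin{lemma}\label{lem:int2}
For each $z$ there are $C,c>0$ such that $\E\sup_{t\in[n,n+1]}M_t\le Ce^{-cn}$ for all $x\ge0$ and $n\ge0$. In case (C) a supremum over $(x,z)$ may be inserted inside the expectation.
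\end{lemma}

\begin{proposition}\label{prop:U}
The function $U$ is continuous, and $1\le U\le Cg$ for some weight $g$. The process $M_tU(\XX_t,\ZZ_t)$ is a supermartingale, and it is a martingale until the first visit to $\{U=1\}$.
\end{proposition}
\begin{proof}
For $x<x'$, the process $A^x-A^{x'}$ is non-decreasing and takes values in $[0,x'-x]$. So \eqref{comp} applies to any two initial points. In case (V) it shows that $\log M_t$ is Lipschitz in $(x,z)$, uniformly in $t$. With Lemma \ref{lem:int2} this gives continuity and the bound. In case (C) it shows that $M$ is continuous in $(x,z)$, locally uniformly in $t$, and we conclude by Lemma \ref{lem:int2} and dominated convergence.

The gain process $M$ is continuous, tends to zero and has an integrable supremum. Its Snell envelope is $M_tU(\XX_t,\ZZ_t)$, and the last claim is the standard property of Snell envelopes under these conditions \cite[App.~D]{KS}.
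\end{proof}

\begin{proposition}\label{prop:mon}
The map $x\mapsto U(x,z)$ is non-increasing if
\begin{equation}\label{cond}
\rho\le0\qquad\text{or}\qquad\mu\ge\frac{\rho}{\kappa}\,\sup_I\delta' .
\end{equation}
\end{proposition}
\begin{proof}
Let $x<x'$ and $\alpha:=A^x-A^{x'}$. If $\rho\le0$, then \eqref{comp} gives $\ZZ^x\le\ZZ^{x'}$, so $M^x\ge M^{x'}$. If $\rho>0$, then \eqref{comp} gives $\int_0^t(\ZZ^x_s-\ZZ^{x'}_s)^+ds\le2\rho\alpha_t/\kappa$. Therefore
\[
\log\big(M^x_t/M^{x'}_t\big)\ge2\alpha_t\big(\mu-\rho\sup\delta'/\kappa\big)\ge0 .\qedhere
\]
\end{proof}

\subsection{Integration in the cash variable}
Our candidate for the value of the firm is
\[
v(x,z):=\int_0^xU(y,z)\,dy .
\]
We study it through an identity between the absorbed and the reflected semigroups.

\begin{lemma}\label{lem:dual}
Replace $\beta$ and $\delta$ by smooth functions on $\R$ that are bounded together with all their derivatives. Let $h$ be bounded and continuous on $[0,\infty)\times\R$, and put $\bar h(x,z):=\int_0^xh(y,z)dy$. Then, for $t>0$,
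\begin{equation}\label{dual}
\E_{x,z}\big[\Lambda_t\bar h(X^0_t,Z_t);\,t<\tau_0\big]=\int_0^x\E_{y,z}\big[M_t\,h(\XX_t,\ZZ_t)\big]dy .
\end{equation}
\end{lemma}
\begin{proof}
First let $h$ be smooth with compact support in $(0,\infty)\times\R$. Then $\bar h$ vanishes near the axis and all its derivatives are bounded. By Schauder theory \cite[Ch.~IV, Thm.~5.2]{LSU}, the problem
\[
P_t=\cL P,\qquad P|_{x=0}=0,\qquad P|_{t=0}=\bar h
\]
has a solution whose derivatives are all bounded on bounded time intervals. By It\^o's formula, $P$ is the left-hand side of \eqref{dual}.

The function $p:=P_x$ solves the same equation with initial datum $h$. Evaluating the equation for $P$ on the axis shows that $p$ satisfies \eqref{bc}. Hence $s\mapsto M_s\,p(t-s,\XX_s,\ZZ_s)$ is a martingale, and integration in $x$ gives \eqref{dual}. A general $h$ is handled by bounded pointwise approximation on $\{x>0\}$, since $\XX_t>0$ a.s.
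\end{proof}

\begin{proposition}\label{prop:v}
The function $v$ is superharmonic in $\cO$. It is harmonic in the open set of those $(x,z)\in\cO$ for which $U>1$ on the whole segment $[0,x]\times\{z\}$.
\end{proposition}
\begin{proof}
Fix $(x,z)\in\cO$ and a compact rectangle $K$ that is a neighbourhood in $\cO_0$ of the segment $[0,x]\times\{z\}$. Modify $\beta,\delta$ and $U$ outside $K$ so that Lemma \ref{lem:dual} applies with $h=U$ on $K$. Then $\bar h=v$ on $K$.

Let $T$ be the exit time of $(\XX,\ZZ)$ from $K$. Uniformly over initial points on the segment, we have $\P(T\le t)=o(t^2)$ as $t\to0$, and $\sup_{s\le1}M_s$ is bounded in $L^2$ for the modified coefficients. By the Cauchy--Schwarz inequality, the integrand on the right of \eqref{dual} equals
\[
\E_{y,z}\big[M_{t\wedge T}U(\XX_{t\wedge T},\ZZ_{t\wedge T})\big]+o(t).
\]
This expectation is not affected by the modification. By Proposition \ref{prop:U} it is at most $U(y,z)$, with equality if $K\subset\{U>1\}$.

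So the left-hand side of \eqref{dual} is at most $v(x,z)+o(t)$. It equals $v(x,z)+o(t)$ if $U>1$ on the segment, because $K$ can then be chosen inside $\{U>1\}$. Dynkin's formula, applied to smooth functions touching $v$ at $(x,z)$, gives both claims in the viscosity sense.
\end{proof}

\section{Fine properties of the value function and of the free boundary}\label{sec:fine}

In this section we return to $V$. We do not assume \eqref{cond}.

\subsection{Regularity of the value function}

\begin{proposition}\label{prop:reg}
We have $V\in C^1(\cO_0)$, and the distribution $f:=-\cL V$ is a function satisfying
\begin{equation}\label{f}
0\le f(x,z)\le\delta^+(z)\,x .
\end{equation}
Moreover, $V$ is harmonic in $\cC:=\{(x,z)\in\cO:V_x>1\}$, and $V_x>1$ on the axis.
\end{proposition}
\begin{proof}
\emph{Step 1} (Cost of waiting). Put $\bar V:=V-x$. Let $T$ be a stopping time no later than the exit of $(X^0,Z)$ from a disc with closure in $\cO$. Integrating by parts in \eqref{dpp}, we get
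\[
\bar V(x,z)=\sup_X\E\Big[\int_0^{T\wedge\gamma}\Lambda_t\big(\mu-\delta(Z_t)X_t\big)dt+\Lambda_T\bar V(X_T,Z_T)\Big].
\]
Taking $X=X^0$ on $[0,T]$ gives $-\cL\bar V\ge\mu-\delta x$. On the other hand, $0\le X\le X^0$ on $[0,T]$ and $\bar V$ is non-decreasing in $x$. So
\[
\bar V(x,z)\le\E\Big[\int_0^T\Lambda_t\big(\mu+\delta^-(Z_t)X^0_t\big)dt+\Lambda_T\bar V(X^0_T,Z_T)\Big],
\]
which gives $-\cL\bar V\le\mu+\delta^-x$. Since $\cL x=\mu-\delta x$, we obtain \eqref{f}.

Thus $\cL V$ is locally bounded, and $V$ is continuous and vanishes on the axis. By the $L^p$ theory of the Dirichlet problem \cite[Ch.~9]{GT}, $V$ is locally in $W^{2,p}$ up to the axis, for all $p<\infty$. In particular $V\in C^1(\cO_0)$.

\emph{Step 2} (Equation in $\cC$). Suppose that $V$ is not harmonic in $\cC$. Then there are $p\in\cC$ and a smooth $\varphi$ such that $\varphi-V$ has a strict local minimum $0$ at $p$, and $\cL\varphi(p)<0$. Note that $\varphi_x(p)=V_x(p)>1$. On a small closed disc $Q$ around $p$ we have $\cL\varphi\le0$ and $\varphi_x\ge1$, while $\varphi\ge V+\eps$ on $\partial Q$ for some $\eps>0$.

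Given a strategy from $p$, let $T$ be its exit time from the interior of $Q$. If it exits by a jump, split the payment at the point where it crosses $\partial Q$. The second part of the payment, plus the value after it, is at most the value of $V$ at that point. By It\^o's formula, the expectation in \eqref{dpp} is then at most $V(p)-\eps\,\E\Lambda_T$. But $\Lambda_T\ge e^{-CT'}$, where $T'$ is the exit time of $Z$ from the projection of $Q$, and $T'$ does not depend on the strategy. This contradicts \eqref{dpp}.

\emph{Step 3} (The axis). Near any point of the axis we have $\bar V\ge0$ and $\cL\bar V\le-\mu+\delta x<0$. The strong maximum principle and Hopf's lemma give $\bar V_x(0,z)>0$.
\end{proof}

Theorem \ref{thm:ver}(b) now applies with $w=V$. Hence $X^V$ is optimal from every initial point.

\subsection{Monotonicity in the interest rate}

\begin{proposition}\label{prop:sub}
The map $z\mapsto V_x(x,z)$ is non-increasing.
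\end{proposition}
\begin{proof}
Let $x_1<x_2$ and $z_1<z_2$, and denote by $Z^i,\Lambda^i,J^i$ the objects associated with $z_i$. By \eqref{contr} we have $\Lambda^1=G\Lambda^2$, where $G$ is adapted, absolutely continuous and non-decreasing, with $G_0=1$. For a strategy $X$, let $F_t(X):=\E[\int_{(t,\infty)}\Lambda^2_s\,dD_s\,|\,\cF_t]$. By Tonelli's theorem,
\begin{equation}\label{ton}
J^1(X)=J^2(X)+\int_0^\infty\E\big[G'_t\,F_t(X)\big]dt .
\end{equation}

Let $X^a$ be optimal for $(x_1,z_1)$ and let $X^b$ be optimal for $(x_2,z_2)$. Then $X^\vee:=X^a\vee X^b$ is a strategy from $x_2$, and $X^\wedge:=X^a\wedge X^b$ is a strategy from $x_1$. Indeed, up to the first of the two defaults their dividends are $(D^a+x_2-x_1)\wedge D^b$ and $D^a\vee(D^b-x_2+x_1)$. Afterwards $X^\vee$ follows the survivor. We also have $D^\vee+D^\wedge=D^a+D^b$, so $J^2$ and $F_t$ have the same sum over the two pairs.

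By \eqref{dpp2} and the optimality of $X^b$,
\[
F_t(X^\wedge)\le\Lambda^2_tV(X^\wedge_t,Z^2_t)\le\Lambda^2_tV(X^b_t,Z^2_t)=F_t(X^b).
\]
Therefore $F_t(X^\vee)\ge F_t(X^a)$. Using \eqref{ton} for $X^\vee$ and for $X^a$, we find
\[
V(x_2,z_1)+V(x_1,z_2)\ge J^1(X^\vee)+J^2(X^\wedge)\ge J^1(X^a)+J^2(X^b)=V(x_1,z_1)+V(x_2,z_2).
\]
Rearrange, divide by $x_2-x_1$ and let $x_2\downarrow x_1$.
\end{proof}

From now on we write $u:=V_x$ and $\cS:=\cO\setminus\cC$. We define
\[
\psi(x):=\sup\{z\in I:u(x,z)>1\},\qquad\sup\varnothing:=\inf I .
\]
By the last two propositions, $\cC=\{(x,z)\in\cO:z<\psi(x)\}$, the function $\psi$ is lower semi-continuous, and $\psi(0+)=+\infty$.

\begin{lemma}\label{lem:S}
The following hold.
\begin{itemize}
\item[(a)] If $V$ is harmonic near $p\in\cO$, then $p\in\cC$ and $u_z(p)<0$.
\item[(b)] We have $\delta\ge0$ on $\cS$.
\item[(c)] In the sense of distributions, $f_x\le\delta^+$ in $\cO$, and $f_x=\delta$ in the interior of $\cS$.
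\end{itemize}
\end{lemma}
\begin{proof}
Where $V$ is harmonic, differentiation gives
\begin{equation}\label{uz}
(\cL+\beta')u_z=\delta'u>0 .
\end{equation}
Since $u_z\le0$, a zero of $u_z$ would be a local maximum, and there the left-hand side of \eqref{uz} would be non-positive. So $u_z(p)<0$. Then $p$ is not a minimum point of $u$, which proves (a). Where $\delta<0$, the function $V$ is harmonic by \eqref{f}, so (b) follows from (a).

For (c), note that $f_x=-\cL u$. We have $\cL u=0$ in $\cC$, and $\cL u=-\delta$ in the interior of $\cS$. A smooth $\varphi$ touching $u$ from above at a point of $\cS$ has a local minimum there, with value $1$. Hence $\cL\varphi\ge-\delta$ at that point. So $\cL u\ge-\delta^+$ in the viscosity sense throughout $\cO$.
\end{proof}

\subsection{Continuity of the free boundary}

\begin{proposition}\label{prop:cont}
The map $\psi:(0,\infty)\to[\inf I,+\infty]$ is continuous.
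\end{proposition}
\begin{proof}
Fix $x_0>0$. By lower semi-continuity we may assume that $\psi(x_0)<+\infty$.

\emph{Step 1} (One-sided limits exist). Take $\psi(x_0)<z'<z''<\infty$. Then $\delta(z')>0$ by Lemma \ref{lem:S}(b). We claim that, if $x_1$ is close enough to $x_0$ and $\psi(x_1)\le z'$, then $\psi\le z''$ between $x_0$ and $x_1$.

Let $Q$ be the rectangle between $x_0$ and $x_1$ with $z\in[z',2z''-z']$. Choose $\alpha>0$, independent of $x_1$, such that $\alpha(\cL+\delta)(z-z'')^2<\delta(z')$ on $Q$. The function $u-1-\alpha(z-z'')^2$ is non-positive on the vertical sides of $Q$, where $u=1$. If $x_1$ is close to $x_0$, it is also non-positive on the horizontal sides, by continuity of $u$. If the claim failed, this function would have a positive interior maximum, necessarily at a point of $\cC$. At that point
\[
\delta(z')\le\delta u=(\cL+\delta)u\le\alpha(\cL+\delta)(z-z'')^2<\delta(z'),
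\]
which is absurd. The claim shows that on each side of $x_0$ the upper limit of $\psi$ is at most its lower limit. So $\psi(x_0\pm)$ exist, and both are at least $\psi(x_0)$.

\emph{Step 2} (A jump of $\psi$ forces a jump of $f$). Suppose that one of the two limits exceeds $\psi(x_0)$. Then there is a segment $\Sigma=\{x_0\}\times(z_1,z_2)\subset\cS$, with $z_1>\psi(x_0)$, that has the following property. On each side of $\Sigma$ a thin adjacent rectangle lies entirely in $\cC$ or entirely in $\cS$, and at least one of the two lies in $\cC$.

Let $p_+(z)$ and $p_-(z)$ be the derivatives of $u$ on $\Sigma$ in the normal directions pointing to the right and to the left. On a side that lies in $\cS$ this derivative is zero. On a side that lies in $\cC$, the function $u$ is smooth up to $\Sigma$, with $u_z<0$ inside and $u_z=0$ on $\Sigma$. Hopf's lemma applied to \eqref{uz} shows that the corresponding $p_\pm$ is strictly decreasing. It is non-negative, hence positive. Comparing the singular parts on $\Sigma$ in the identity $f_x=-\cL u$, we get
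\[
f(x_0-,z)-f(x_0+,z)=\tfrac12\big(p_+(z)+p_-(z)\big)>0\qquad\text{for a.e.\ }z\in(z_1,z_2).
\]
Recall that $f\ge0$, and $f=0$ in $\cC$. So the left side lies in $\cS$, the right side lies in $\cC$, and $f(x_0-,z)=p_+(z)/2$ is strictly decreasing in $z$.

\emph{Step 3} (Contradiction). For $z\in(z_1,z_2)$, let $\ell(z):=\sup\{x<x_0:\psi(x)>z\}$. This function is positive and non-increasing. The section of $\cC$ at height $z$ contains intervals arbitrarily close to $\ell(z)$, on which $f$ vanishes. Since $f_x\le\delta$, we get $f(x_0-,z)\le\delta(z)(x_0-\ell(z))$ for a.e.\ $z$.

Conversely, for each rational $z'\in(z_1,z_2)$ we have $f_x=\delta$ on the rectangle $(\ell(z'),x_0)\times(z',z_2)\subset\cS$. As $f\ge0$, this gives $f(x_0-,z)\ge\delta(z)(x_0-\ell(z'))$ for a.e.\ $z>z'$. Letting $z'\uparrow z$, we conclude that
\[
f(x_0-,z)=\delta(z)\big(x_0-\ell(z)\big)\qquad\text{for a.e.\ }z\in(z_1,z_2).
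\]
The right-hand side is non-decreasing in $z$, which contradicts Step 2.
\end{proof}

\section{Solution of the dividend problem}\label{sec:sol}

\subsection{The optimal strategy}
Our first theorem holds for every correlation.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $\rho\in(-1,1)$. Then $V\in C^1(\cO_0)$, and there is a continuous function $\psi:(0,\infty)\to[\inf I,+\infty]$, with $\psi(0+)=+\infty$, such that in $\cO$
\[
\cL V=0\ \text{ and }\ V_x>1\quad\text{if }z<\psi(x),\qquad V_x=1\quad\text{if }z\ge\psi(x).
\]
The strategy $X^V$, defined by \eqref{Xw} for the set $\{z<\psi(x)\}$, is optimal. If $\psi$ is non-increasing, then $X^V$ is the barrier strategy at $b(z):=\sup\{x>0:\psi(x)>z\}$.
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:reg}, \ref{prop:sub} and \ref{prop:cont} with Theorem \ref{thm:ver}(b) and (c).
\end{proof}

We say that $\{U>1\}$ is \emph{of barrier type} if it contains the segment $[0,x]\times\{z\}$ whenever it contains the point $(x,z)\in\cO$.

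\begin{theorem}\label{thm:barrier}
We have $V_x=U$ on $\cO_0$ if and only if $\{U>1\}$ is of barrier type. In that case $\psi$ is non-increasing and a barrier strategy is optimal. All of this holds under \eqref{cond}, and $V$ is then concave in $x$. In particular it holds whenever $\rho\le0$, and in the Vasicek model whenever $\mu\ge\rho\eta/k$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:v} and Theorem \ref{thm:ver}(a) give $V\le v$. If $\{U>1\}$ is of barrier type, then $v$ is harmonic in $\cC_v$ by Proposition \ref{prop:v}. It has moderate growth by Proposition \ref{prop:U}. So Theorem \ref{thm:ver}(b) gives $V\ge v$, and hence $V_x=U$. The set $\cC$ is then of barrier type, which means that $\psi$ is non-increasing, and Theorem \ref{thm:main} applies.

Conversely, let $V_x=U$. By Proposition \ref{prop:U} the function $U$ is superharmonic in $\cO$, so $f_x=-\cL U\ge0$. As $f\ge0$, and $f=0$ in $\cC$, the function $f$ vanishes on $(0,x)\times(z-\eps,z+\eps)$ for each $(x,z)\in\cC$ and some $\eps>0$. By Lemma \ref{lem:S}(a), $(0,x)\times\{z\}\subset\cC$. Finally, $U(0,z)>1$ by Proposition \ref{prop:reg}.

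The statements under \eqref{cond} follow from Proposition \ref{prop:mon}.
\end{proof}

\subsection{Positive correlation}
The sign condition in Theorem \ref{thm:barrier} cannot be relaxed.

\begin{theorem}\label{thm:fail}
Let $\rho\in(0,1)$. No barrier strategy is optimal in either of the following situations.
\begin{itemize}
\item[(a)] Case (V), with arbitrary $k,\theta,\eta$ and with $\mu\in(0,\mu_0)$, for some $\mu_0=\mu_0(k,\theta,\eta,\rho)>0$.
\item[(b)] Case (C), with arbitrary $\mu,k,c_0$ and with a suitable Lipschitz function $\delta$ such that $\delta(0)>0$.
\end{itemize}
In both situations $V_x\not\equiv U$, and for an interval of values of $z$ the set $\{x:V_x(x,z)>1\}$ is disconnected.
\end{theorem}
\begin{proof}
The last sentence follows from the rest by Theorems \ref{thm:main} and \ref{thm:barrier}, because $\psi$ then fails to be non-increasing while $\psi(0+)=+\infty$.

Suppose that the barrier strategy at $b$ is optimal. By \eqref{dpp} it has two properties:
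\begin{itemize}
\item[(B1)] $V(x,z)-x$ is constant in $x$ for $x\ge b(z)$;
\item[(B2)] $V(x,z)=\E[\Lambda_TV(X^0_T,Z_T)]$ for each finite stopping time $T\le\tau_0$ such that $X^0<b(Z)$ on $[0,T)$.
\end{itemize}

\emph{Step 1} (Case (V): the critical rate). Put $a:=\eta/k$, $m:=\theta/\eta-a/k$ and $\nu:=(\theta-a^2/2)/k>0$, and define
\[
\phi(z):=e^{-az}\int_0^\infty t^{\nu-1}\exp\Big(-\tfrac12t^2+\sqrt{2k}\,(z-m)t\Big)dt .
\]
Differentiating under the integral and integrating by parts, one finds $\cL\phi=0$. The function $\phi$ is a mixture of exponentials with exponents of both signs. So it is strictly convex and has a unique minimum point $z_*$. At that point $\delta\phi=\phi''/2>0$, whence $z_*>0$.

Let $H(z):=\phi(z\wedge z_*)/\phi(z_*)$. Then $H\in C^1(\R)$, $1\le H\le Ce^{a|z|}$ and $\cL H\le0$. On $(-\infty,z_*)$ we have $H'<0$, and $H(z)-1=O((z_*-z)^2)$ as $z\uparrow z_*$. Let $T_*:=\inf\{t:Z_t\ge z_*\}$. It\^o's formula and Lemma \ref{lem:int} give $H(z)=\E_z\Lambda_{T_*}$.

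Consider the strategy that pays everything at $T_*$. By Fatou's lemma it shows that
\[
\liminf_{x\to\infty}V(x,z)/x\ge H(z)>1\qquad\text{for }z<z_* .
\]
By (B1), we must have $b=+\infty$ on $(-\infty,z_*)$.

\emph{Step 2} (Case (V): waiting for $z_*$ is too costly). The function $Q(z):=\E_z\int_0^\infty\Lambda_tH(Z_t)dt$ is finite by Lemma \ref{lem:int}, and $\cL Q=-H$. For $w:=xH+\mu Q$ we have
\[
\cL w=x\,\cL H+\rho H'\le\rho H'\le0 .
\]
So $V\le w$ by Theorem \ref{thm:ver}(a). For $z<z_*$ we apply (B2) with $x=1$ and $T=T_*\wedge\tau_0$, and then It\^o's formula to $w$. This gives
\begin{equation}\label{vas}
1\le V(1,z)\le H(z)+\mu Q(z)-\rho\,q(1,z),
\end{equation}
where
\[
q(x,z):=\E\int_0^{T_*\wedge\sigma}\Lambda_t|H'(Z_t)|\,dt,\qquad\sigma:=\inf\{t:x+B_t\le0\}\le\tau_0 .
\]

None of $H$, $Q$ and $q$ depends on $\mu$. In $(0,\infty)\times(-\infty,z_*)$ the function $q$ is positive, and it is superharmonic for the operator $\cL$ with $\mu=0$. By Hopf's lemma, $q(1,z)\ge c(z_*-z)$ for $z$ close to $z_*$, with $c>0$. So we can fix $z<z_*$ with $\rho\,q(1,z)>H(z)-1$. Then \eqref{vas} fails for all small $\mu$, which proves (a).

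\emph{Step 3} (Case (C): choice of $\delta$). Fix $\ell_1<\ell_2<1$, $\eps>0$ and $x_1>0$ such that
\begin{equation}\label{choice}
(1+\rho^2/4)(\ell_1-2\eps)>1+\rho x_1 .
\end{equation}
For large $n$, put $z_n:=n^{3/4}$ and choose a smooth $\delta$ with $\delta'>0$ such that
\[
e^{-n}\le\delta\le2e^{-n}\ \text{ on }[0,z_n+\eps],\qquad\delta(z)=\tfrac12n^2+knz\ \text{ on }[z_n+2\eps,\infty).
\]
Let $I_n:=[z_n+\ell_1,z_n+\ell_2]$.

\emph{Step 4} (Case (C): a modest reserve is worth little). Put $\lambda:=\rho n$ and $\zeta:=(1+\rho^2/4)n$, and let
\[
w(x,z):=x+1+\mu e^n\min\big\{1,\,e^{\lambda x-\zeta(z-z_n-2\eps)}\big\}.
\]
The function $x+1+\mu e^n$ is superharmonic because $\delta\ge e^{-n}$. The exponential attains the minimum only where $z\ge z_n+2\eps$. There, for large $n$, we have $\cL(x+1)\le0$ and
\[
\tfrac12\lambda^2-\rho\lambda\zeta+\tfrac12\zeta^2+\mu\lambda-\beta\zeta\le\tfrac12n^2(1-\rho^2/2)+\mu\rho n+knz\le\delta(z).
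\]
So $w$ is superharmonic in the viscosity sense, and $V\le w$ by Theorem \ref{thm:ver}(a). By \eqref{choice}, for large $n$,
\begin{equation}\label{low}
V(x,z)\le x+2\qquad\text{on }[0,x_1]\times I_n .
\end{equation}

\emph{Step 5} (Case (C): a large reserve is worth much). Let $z\in I_n$, and let $T$ be the exit time of $Z$ from $(z_n,z_n+1)$. On this interval $\beta\le0$ and $\delta\le\bar n^2/2$, where $\bar n:=(n^2+2kn(z_n+1))^{1/2}\sim n$. So $\cL\big(e^{-\bar n(z-z_n)}-e^{-\bar n}\big)\ge0$ there. For large $n$ this gives
\[
\E[\Lambda_T;\,Z_T=z_n]\ge\tfrac12e^{-\bar n\ell_2}.
\]

Next, the function $\chi(z):=e^{kz^2/4}$ satisfies $\frac12\chi''+\beta\chi'\le C$ on $I$. Hence the probability that $Z$, started at $z_n$, reaches $z_n+\eps$ within time $e^n$ is at most $(\chi(z_n)+Ce^n)/\chi(z_n+\eps)$. This tends to zero, and therefore $\E\Lambda_{T+e^n}\ge\frac14e^{-2-\bar n\ell_2}$ for large $n$.

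Start from $x=n^2$ and pay everything at time $T+e^n$. Outside an event of probability $e^{-\mu n^2/2}$, we have $X^0_t\ge(n^2+\mu t)/2$ for all $t$. Since $\Lambda\le1$ and $\ell_2<1$, for large $n$ we obtain
\begin{equation}\label{high}
V(n^2,z)\ge\tfrac12\mu e^n\Big(\tfrac14e^{-2-\bar n\ell_2}-e^{-\mu n^2/2}\Big)>n^2+2,\qquad z\in I_n .
\end{equation}

\emph{Step 6} (Case (C): contradiction). By (B1), \eqref{low} and \eqref{high}, we have $b>x_1$ on $I_n$. Start at the centre of the rectangle $[0,x_1]\times I_n$, and let $T$ be the hitting time of its boundary. Then (B2) and \eqref{low} give
\[
x_1/2\le(x_1+2)\,\E e^{-n^2T/2}.
\]
The rectangle has a fixed size, and $|\beta|=O(n^{3/4})$ on it. Hence $\P(T\ge1/n)\to1$, and the right-hand side tends to zero. This proves (b) for large $n$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} gives an optimal strategy for all parameters, but for $\rho>0$ we do not decide in every case whether $\psi$ is monotone. We leave this undecided in the Vasicek model for $\mu_0\le\mu<\rho\eta/k$, and when the discount rate is the CIR rate itself, for which $\delta'$ is unbounded. The degenerate cases $\rho=\pm1$ are not covered.
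\end{remark}

\appendix

\section{Proof of the verification theorem}\label{app:ver}

\emph{Part (a).} By localisation and Fatou's lemma, $\Lambda_t w(X^0_t,Z_t)$ stopped at $\tau_0$ is a supermartingale. A payment of size $\Delta$ lowers $w$ by at least $\Delta$. Hence $J\le w$ for every strategy that pays only at the times $j2^{-n}$, $j\ge0$.

Given an arbitrary strategy $X$, let $X^n$ pay only at these times, each time down to the current level of $X$. Its default time satisfies $\gamma\le\gamma_n\le\gamma+2^{-n}$, and $X^n_t\to X_t$ for a.e.\ $t$. By \eqref{run} and dominated convergence, $J(X^n)\to J(X)$.

\emph{Part (b).} Let $\eps_n:=3^{-n}$, and define a strategy $X^n$ as follows. Nothing is paid while $w_x>1+\eps_n$. Whenever the state $(x,z)$ satisfies $w_x\le1+\eps_n$, the reserve is lowered to
\[
\max\{y\le x:w_x(y,z)\ge1+2\eps_n\},\qquad\max\varnothing:=0 .
\]
The sets $\{w_x\le1+\eps_n\}$ and $\{w_x\ge1+2\eps_n\}$ are closed and disjoint, so the payment times do not accumulate.

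Between payments, and before default, the state lies in $\cC_w$, where $w$ is harmonic. A payment of size $\Delta$ lowers $w$ by at most $(1+2\eps_n)\Delta$. It\^o's formula, moderate growth and Lemma \ref{lem:int} therefore give
\begin{equation}\label{eopt}
w(x,z)\le(1+2\eps_n)\,J(x,z;X^n).
\end{equation}

Let $d\in\mathcal P_t$, and suppose that the path $Y:=X^0-d$ satisfies $w_x(Y_s,Z_s)\ge1+2\eps_n$ for $s\le t$. Then $X^n\ge Y$ on $[0,t]$. Indeed, $X^n-Y$ is non-decreasing between payment times, and at a payment time $Y_s$ competes in the maximum above. Every $d\in\mathcal P_t$ satisfies this condition for large $n$, by compactness.

Conversely, if $X^n_t>0$, then the dividend process of $X^n$ belongs to $\mathcal P_t$, and $w_x\ge1+\eps_n>1+2\eps_{n+1}$ along its path. It follows that $X^n\le X^{n+1}$ and $X^n\uparrow X^w$.

The default times $\gamma_n$ increase to a limit $\gamma$. The process $X^w$ is positive on $[0,\gamma)$ and zero from $\gamma$ on. On $[0,\gamma)$, the process $X^0-X^w$ is locally a decreasing limit of non-decreasing right-continuous functions, so it is itself non-decreasing and right-continuous. Thus $X^w$ is a strategy. By \eqref{run} we have $J(X^n)\to J(X^w)$, and \eqref{eopt} gives the claim.

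\emph{Part (c).} The function $b$ is lower semi-continuous because $\cC_w$ is open. Let $\bar D$ be the supremum in \eqref{barrier}. Every $d\in\mathcal P_t$ satisfies $d\ge\bar D$ on $[0,t]$, so $X^w$ is at most the reserve under the barrier strategy.

For the converse, take continuous functions $b_j<b$ with $b_j\uparrow b$, and let $d_j$ be the supremum in \eqref{barrier} for $b_j$. Each $d_j$ is continuous, and $d_j\downarrow\bar D$ by compactness of $[0,t]$. If $X^0-\bar D>0$ on $[0,t]$, then by compactness again $X^0-d_j>0$ on $[0,t]$ for large $j$. So $d_j\in\mathcal P_t$, and $X^w_t\ge X^0_t-\bar D_t$. \qed

\section{Proofs of Lemmas \ref{lem:int} and \ref{lem:int2}}\label{app:int}

We treat the two lemmas together by allowing $x=\infty$, which means $A\equiv0$, $\ZZ=Z$ and $M=\Lambda$. Let $\xi_j$ be the oscillation of $W$ on $[j,j+1]$ plus twice that of $N$. The $\xi_j$ are i.i.d.\ and have all exponential moments. For every $x$, the oscillation of $\omega$ on $[j,j+1]$ is at most $\xi_j$. Also $A\le A^0$, where $A^0$ is the process for $x=0$.

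We use the following bound, as in \cite[Sec.~4.3]{D}. If $N$ has drift $m\in\R$, and $q,\eps>0$ satisfy $q<m+\eps/(2q)$, then
\begin{equation}\label{expA}
\E e^{2qA^0_t}\le Ce^{\eps t}.
\end{equation}
Indeed, $2qA^0_t-\eps t\le2q\sup_{s\ge0}(-N_s-\eps s/(2q))$, and this supremum is exponentially distributed with parameter $2m+\eps/q>2q$.

\emph{Case (C).} We claim that for each $K>0$ there is $\eps_K>0$ such that $\int_j^{j+1}\delta(\ZZ_s)ds\ge\eps_K$ on $\{\xi_j\le K\}$. By \eqref{comp} we may suppose that $\ZZ_j=0$. Then $\ZZ\le z_0+K$ on $[j,j+1]$, where $z_0$ is the zero of $\beta$. The equation for $\ZZ$ gives $\int_j^{j+1}\beta(\ZZ_s)ds\le z_0+2K$, and hence $\int_j^{j+1}ds/\ZZ_s\le C_K$. So $\ZZ\ge1/(2C_K)$ for at least half of the time, and the claim follows.

Let $E_n$ be the event that at least half of $\xi_0,\dots,\xi_{n-1}$ exceed $K$. Then $\P(E_n)\le2^n\P(\xi_0>K)^{n/2}$. For all $(x,z)$ and $t\in[n,n+1]$,
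\[
\Lambda_t\le e^{-\eps_Kn/2}+1_{E_n},\qquad M_t\le e^{2\mu A^0_{n+1}}\big(e^{-\eps_Kn/2}+1_{E_n}\big).
\]
By \eqref{expA} we have $\E e^{4\mu A^0_n}\le Ce^{Cn}$, and $\E e^{2\mu A^0_n}\le C_\eps e^{\eps n}$ for every $\eps>0$. Choose $K$ large and then $\eps<\eps_K/2$. Both lemmas follow from the Cauchy--Schwarz inequality.

\emph{Case (V).} Let $a:=\eta/k$. Integrating the equation for $\ZZ$ gives
\[
M_t=e^{a(\ZZ_t-z)}\,\Xi_t,\qquad\Xi_t:=\exp\big(2(\mu-\rho a)A_t-aW_t-\theta t\big).
\]
For $t\in[n,n+1]$ we have $\Xi_t\le\Xi_ne^{C\xi_n}$ and $|\ZZ_t|\le|z|+C+C\sum_{j\le n}e^{-k(n-j)}\xi_j$. So every exponential moment of $\sup_{[n,n+1]}|\ZZ|$ is bounded uniformly in $n$ and $x$. By H\"older's inequality, it suffices to find $p>1$ such that $\E\,\Xi_n^p$ decays exponentially, uniformly in $x$.

By Girsanov's theorem,
\[
\E\,\Xi_n^p=e^{(p^2a^2/2-p\theta)n}\,\E'e^{2qA_n},\qquad q:=p(\mu-\rho a),
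\]
where $N$ has drift $m=\mu-p\rho a$ under $\P'$. Put $\eps:=(\theta-a^2/2)/2>0$. If $q\le0$, the last expectation is at most one. Otherwise $q=m$ when $p=1$, so \eqref{expA} applies for $p$ close to $1$. For such $p$ we also have $p^2a^2/2-p\theta+\eps<0$. \qed

\end{document}
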